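\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, dsfont, enumerate, fullpage, hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\one}{\mathds{1}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\ep}{\varepsilon}
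\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Per}{\mathrm{Per}}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}

\begin{document}

\title{Ideal lattices and primitive spectra of self-similar $k$-graph C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(G,\Lambda)$ be a self-similar $k$-graph, not necessarily pseudo free, whose orbits in the infinite path space satisfy a Reiter condition. The condition holds for every amenable group $G$, and for many actions of non-amenable groups. We classify all ideals of $\O_{G,\Lambda}$ by invariant upper semicontinuous fields of ideals in the C*-algebras of the isotropy groups, and we determine the primitive ideal space together with its Jacobson topology. The isotropy groups are arbitrary. Both results come from one operator inequality for regular inclusions. It also removes the growth hypothesis from the Christensen--Neshveyev description of the primitive spectrum of an amenable \'etale groupoid C*-algebra.
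\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable group acting self-similarly on a row-finite $k$-graph $\Lambda$ without sources. Li and Yang \cite{LY1,LY2} attach to these data a C*-algebra $\O_{G,\Lambda}$, which generalizes both the $k$-graph algebras of \cite{KP00} and the Exel--Pardo algebras of \cite{EP17}. For pseudo free actions, they match the ideals which are both gauge- and diagonal-invariant with certain sets of vertices \cite[Theorem~4.5]{LY2}. Extending \cite{CKSS14}, they also list the primitive ideals \cite[Theorem~5.5]{LY2} under two further hypotheses: $G$ fixes every vertex (FV), and every cycline triple over a maximal tail has trivial group component (Cyc). The Jacobson topology is found there for two classes of examples, and is studied further in \cite{Li20}.

The strongest later results that we know of are due to Christensen and Neshveyev. In \cite{CN4} they describe the space $\Prim\O_{G,\Lambda}$ in graph-theoretic terms when the action is pseudo free, the vertex stabilizers are amenable, and the $\bZ^k$-grading of the path groupoid is essentially injective. The last condition says precisely that the stabilizers do not contribute to the ideal structure. In \cite{CN2,CN3} they describe $\Prim\ca(\G)$ for an amenable second countable Hausdorff \'etale groupoid $\G$ whose isotropy groups have local polynomial growth, or belong to a somewhat larger class. The introduction of \cite{CN4} records that a description of the topology for general amenable $\G$ is missing. In that generality it is known that primitive ideals are induced from isotropy groups \cite{Sau77,IW09}, and that an ideal is determined by its isotropy fibres (\cite[Theorem~2.10]{CN1}, and \cite[Theorem~2.5]{GH25} for non-Hausdorff $\G$). These facts do not say which families of fibres occur, or what the topology is.

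In this paper we answer both questions, with no restriction on the isotropy groups. Section~\ref{S:pre} fixes the background. In Section~\ref{S:reg} we work with regular inclusions $C_0(X)\subseteq B$ satisfying a Reiter condition, called (OA). There are two reasons for this generality: Hausdorffness of a groupoid becomes irrelevant, and (OA) concerns only how points of $X$ move, so that non-amenable isotropy is allowed. The key step is the inequality of Proposition~\ref{P:key}. From it we obtain all ideals of $B$ (Theorem~\ref{T:ideals}) and the space $\Prim B$ (Theorem~\ref{T:prim}). In particular, \cite[Theorem~A]{CN3} holds without its growth hypothesis (Corollary~\ref{C:CN}).

In Section~\ref{S:ideals} we verify (OA) for $(G,\Lambda)$ when each vertex stabilizer acts on paths through an amenable quotient, and when the action is contracting. We then classify all ideals of $\O_{G,\Lambda}$ (Theorem~\ref{T:main1}). In Section~\ref{S:prim} we identify $\Prim\O_{G,\Lambda}$ with a quasi-orbit space and give a formula for closures (Theorem~\ref{T:main2}). Neither theorem needs (FV), (Cyc), pseudo freeness, essential injectivity or a growth condition. The answers involve ideals of group C*-algebras, and the examples computed in Section~\ref{S:ex} show that this cannot be avoided. There we also show that both halves of the classification can fail without (OA).

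\subsection*{Notation and Conventions}
We allow $1\le k\le\infty$; elements of $\bN^\infty$ and $\bZ^\infty$ are finitely supported. Ideals are closed and two-sided, and group and groupoid C*-algebras are the full ones. Bounded functionals and representations of a C*-algebra $B$ are extended normally to $B^{**}$ with no change of notation. The GNS representation of a state $\omega$ is $\pi_\omega$, and sets of states carry the weak* topology. A \emph{partial homeomorphism} of $X$ is a homeomorphism between open subsets of $X$. Result numbers in cited papers refer to their arXiv versions.

\section{Preliminaries}\label{S:pre}

\subsection{Regular inclusions}
Let $C_0(X)$ be a commutative C*-subalgebra of $B$ containing an approximate unit of $B$. An element $n\in B$ is a \emph{normalizer} if $n^*C_0(X)n\cup nC_0(X)n^*\subseteq C_0(X)$. The inclusion is \emph{regular} if the normalizers span a dense subspace of $B$.

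We use the following facts from \cite{Kum86,Ren08}. For a normalizer $n$ one has $n^*n\in C_0(X)$. Put $\dom n:=\{x:n^*n(x)>0\}$. There is a unique homeomorphism $\alpha_n:\dom n\to\dom n^*$ with
\begin{equation}\label{E:kum}
n^*fn=(f\circ\alpha_n)\,n^*n\qquad(f\in C_0(X)),
\end{equation}
where $f\circ\alpha_n$ is extended by zero. Moreover $\alpha_{nn'}=\alpha_n\circ\alpha_{n'}$ and $\alpha_{n^*}=\alpha_n^{-1}$.

We regard bounded Borel functions on $X$ as elements of $C_0(X)^{**}\subseteq B^{**}$. Evaluated at a state, each side of \eqref{E:kum} is the integral of $f$ against a Radon measure. So \eqref{E:kum} holds for bounded Borel $f$. Expanding $c^*c$ for $c=fn-n(f\circ\alpha_n)$ then gives
\begin{equation}\label{E:cov}
fn=n\,(f\circ\alpha_n)\qquad(f\text{ bounded and Borel}).
\end{equation}
Write $\one_x:=\one_{\{x\}}$. Then $n\one_x=\one_{\alpha_n(x)}n$ if $x\in\dom n$, and $n\one_x=0$ otherwise.

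\subsection{Groupoid C*-algebras}\label{SS:gpd}
An \'etale groupoid $\G$ is assumed to have a locally compact Hausdorff unit space, but need not be Hausdorff itself. The space $C_c(\G)$ is the span of the spaces $C_c(V)$, with $V$ an open bisection. The inclusion $C_0(\G^0)\subseteq\ca(\G)$ is regular: each $n\in C_c(V)$ is a normalizer, and $\alpha_n(s(\gamma))=r(\gamma)$ when $n(\gamma)\ne0$.

We call $\G$ \emph{amenable} if, for every compact $C\subseteq\G$ and $\ep>0$, there is $0\le f\in C_c(\G)$ with
\[
\Big|1-\sum_{\eta\in\G_x}f(\eta)\Big|\le\ep\quad(x\in s(C)\cup r(C)),\qquad
\sum_{\eta\in\G_{r(\gamma)}}|f(\eta\gamma)-f(\eta)|\le\ep\quad(\gamma\in C).
\]

\subsection{Self-similar $k$-graph C*-algebras}
We follow \cite{KP00} for $k$-graphs. The degree map is $d$, the infinite path space is $\Lambda^\infty$, and the shifts are $\sigma^p$. The sets $Z(\mu):=\mu\Lambda^\infty$ form a basis of compact open sets.

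\begin{defn}[{\cite{LY1,LY2}}]
A \emph{self-similar $k$-graph} $(G,\Lambda)$ consists of a $k$-graph $\Lambda$, an action of a countable group $G$ on the set $\Lambda$ which preserves $d$ and commutes with $r$ and $s$, and a map $(g,\mu)\mapsto g|_\mu\in G$, such that
\[
g\cdot(\mu\nu)=(g\cdot\mu)(g|_\mu\cdot\nu),\quad g|_v=g\ \ (v\in\Lambda^0),\quad
g|_{\mu\nu}=(g|_\mu)|_\nu,\quad (gh)|_\mu=g|_{h\cdot\mu}\,h|_\mu .
\]
It is \emph{pseudo free} if $g\cdot\mu=\mu$ and $g|_\mu=1$ force $g=1$.
\end{defn}

The group $G$ acts on $\Lambda^\infty$ by $(g\cdot x)(0,p)=g\cdot x(0,p)$, and $\sigma^p(g\cdot x)=g|_{x(0,p)}\cdot\sigma^p(x)$. A \emph{self-similar family} is a unitary representation $u$ of $G$ together with a Cuntz--Krieger $\Lambda$-family $s$ such that $u_gs_\mu=s_{g\cdot\mu}u_{g|_\mu}$. In the C*-algebra of the universal such family, one sets
\[
\O_{G,\Lambda}:=\overline{\operatorname{span}}\{s_\mu u_gs_\nu^*: s(\mu)=g\cdot s(\nu)\}.
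\]
The family $u_g\delta_x=\delta_{g\cdot x}$, $s_\mu\delta_x=\delta_{\mu x}$ on $\ell^2(\Lambda^\infty)$ shows that every $s_v$ is nonzero. So $s_\mu s_\mu^*\mapsto\one_{Z(\mu)}$ identifies the diagonal with $C_0(\Lambda^\infty)$. The inclusion $C_0(\Lambda^\infty)\subseteq\O_{G,\Lambda}$ is regular, because $s_\mu u_gs_\nu^*$ is a normalizer, with partial homeomorphism
\begin{equation}\label{E:maps}
Z(\nu)\to Z(\mu),\qquad \nu x\mapsto\mu(g\cdot x).
\end{equation}

\subsection*{Standing assumptions}
\textsf{Every $k$-graph below is countable, row-finite and source-free. Pseudo freeness is assumed only where it is stated.}

\section{Regular Inclusions with Amenable Orbits}\label{S:reg}

In this section $C_0(X)\subseteq B$ is a regular inclusion. We describe the ideals of $B$ by data attached to the points of $X$.

\subsection{Isotropy algebras and fields of ideals}
The notions of isotropy algebra and isotropy fibre used here come from \cite{EPi22} and \cite{CN1}. We include the short proofs in the form we need. For $x\in X$, put
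\[
\vartheta_x(b):=\one_xb\one_x\quad(b\in B),\qquad B_x:=\vartheta_x(B)\subseteq B^{**}.
\]
A \emph{state at $x$} is a state of $B$ which restricts to evaluation at $x$ on $C_0(X)$. Let $\fS$ be the set of all states at points of $X$.

\begin{lem}\label{L:iso}
\begin{enumeratei}
\item $B_x$ is a C*-algebra with unit $\one_x$, and $\vartheta_x$ restricts to a homomorphism of $\{b\in B:b\one_x=\one_xb\}$ onto $B_x$. In particular, positive elements of $B_x$ have positive lifts in $B$.
\item The map $\varphi\mapsto\varphi\circ\vartheta_x$ is an affine bijection from the states of $B_x$ onto the states at $x$. The latter form a face of the state space of $B$.
\item $\fS\cup\{0\}$ is compact. If $\omega_i$ is a state at $x_i$ and $x_i\to x$, then every cluster point of $(\omega_i)$ is a state at $x$.
\end{enumeratei}
\end{lem}

\begin{proof}
(i) A normalizer $n$ either commutes with $\one_x$ or has $\vartheta_x(n)=0$. So the range of the homomorphism is dense in $\vartheta_x(B)$, and it is closed in $B^{**}$.

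(ii) A state $\omega$ is at $x$ if and only if $\omega(\one_x)=1$, and then $\omega=\omega\circ\vartheta_x$.

(iii) A limit of elements of $\fS$ restricts to a character or to zero on $C_0(X)$. A positive functional has the same norm as this restriction, since $C_0(X)$ contains an approximate unit.
\end{proof}

We identify the states at $x$ with the states of $B_x$. To keep the two GNS representations apart, we write $\pi^x_\varphi$ for the one of $B_x$.

The \emph{fibre} of an ideal $I$ of $B$ at $x$ is $I_x:=\overline{\vartheta_x(I)}$. It is an ideal of $B_x$ by Lemma~\ref{L:iso}(i). For an ideal $K$ of $B_x$, let $\Ind(x,K):=\bigcap_\omega\ker\pi_\omega$, where $\omega$ runs over the states at $x$ annihilating $K$. An ideal lies in $\ker\pi_\omega$ exactly when $\omega$ annihilates it. Hence
\begin{equation}\label{E:galois}
I\subseteq\Ind(x,K)\iff I_x\subseteq K,
\end{equation}
and $\Ind(x,\ker\pi^x_\omega)=\ker\pi_\omega$ for every state $\omega$ at $x$. By Lemma~\ref{L:iso}(ii), $\Ind(x,K)$ is primitive when $K$ is.

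The \emph{orbit} $[x]$ consists of the points $y=\alpha_n(x)$, with $n$ a normalizer. For such $n$, the element $v:=n^*n(x)^{-1/2}n\one_x$ satisfies $v^*v=\one_x$ and $vv^*=\one_y$, and
\begin{equation}\label{E:transport}
v^*\vartheta_y(b)v=n^*n(x)^{-1}\vartheta_x(n^*bn)\qquad(b\in B).
\end{equation}
Thus conjugation by $v$ is an isomorphism $B_x\to B_y$. Another choice of $n$ multiplies $v$ by a unitary of $B_x$. So, for an ideal $K$ of $B_x$, the ideal $K^y:=vKv^*$ does not depend on $n$. Since $\one_yB\one_x\neq0$, one can take $n$ from any given set of normalizers with dense span.

\begin{defn}
Let $\Omega$ be a set of pairs $(x,K)$, with $K$ an ideal of $B_x$. It is \emph{invariant} if $(y,K^y)\in\Omega$ whenever $(x,K)\in\Omega$ and $y\in[x]$. Put
\[
\fS(\Omega):=\bigcup_{(x,K)\in\Omega}\{\text{states at $x$ annihilating }K\},\qquad
\fL_x(\Omega):=\{\text{states at }x\}\cap\overline{\fS(\Omega)}.
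\]
A \emph{field} is a family $J=(J_x)_{x\in X}$ of ideals $J_x\subseteq B_x$. We also view it as the set of pairs $(x,J_x)$. It is \emph{upper semicontinuous} if $x\mapsto\|\vartheta_x(a)+J_x\|$ is upper semicontinuous for all $a\in B$, or equivalently for all $a$ in a dense subset.
\end{defn}

\begin{lem}\label{L:usc}
A field $J$ is upper semicontinuous if and only if $\fS(J)$ is closed in $\fS$. The fibres of an ideal of $B$ form an invariant upper semicontinuous field.
\end{lem}

\begin{proof}
Let $J$ be upper semicontinuous, and let $\omega_i\in\fS(J)$ be states at $x_i$ converging to a state $\omega$ at $x$. Then $x_i\to x$. If $\vartheta_x(a)\in J_x$, then $|\omega(a)|\le\limsup\|\vartheta_{x_i}(a)+J_{x_i}\|=0$. So $\omega\in\fS(J)$.

Conversely, let $\fS(J)$ be closed in $\fS$. Suppose $x_i\to x$ and $\|\vartheta_{x_i}(a)+J_{x_i}\|>t>0$. Choose representations $\pi_i$ of $B_{x_i}/J_{x_i}$ and unit vectors $\xi_i,\eta_i$ such that $\tau_i:=\langle\pi_i(\vartheta_{x_i}(\cdot))\xi_i,\eta_i\rangle$ satisfies $|\tau_i(a)|>t$. By polarization, $\tau_i$ is a combination of four states at $x_i$ from $\fS(J)$, with coefficients of modulus at most $1$. So a subnet converges to a combination $\tau$ of states at $x$ annihilating $J_x$. As $\|\tau\|\le1$, we get $t\le|\tau(a)|\le\|\vartheta_x(a)+J_x\|$.

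If $J=(I_x)$ for an ideal $I$, then $\fS(J)$ equals $\fS_I:=\{\omega\in\fS:\omega(I)=0\}$, which is closed in $\fS$. Invariance follows from \eqref{E:transport}.
\end{proof}

\subsection{Compression to the isotropy}
Direct the finite Borel partitions $\cP$ of $X$ by refinement, and put $E_\cP(b):=\sum_{V\in\cP}\one_Vb\one_V$. For a normalizer $n$, let $\Fix(n):=\{x\in\dom n:\alpha_n(x)=x\}$. Let $\Fix_\cP(n)$ be the set of $x\in\dom n$ such that $x$ and $\alpha_n(x)$ lie in the same member of $\cP$.

\begin{lem}\label{L:theta}
For every normalizer $n$, we have $\one_{\Fix_\cP(n)\setminus\Fix(n)}\to0$ $\sigma$-weakly. The maps $E_\cP$ converge pointwise $\sigma$-weakly on $B$ to a completely positive contraction $\Theta:B\to B^{**}$ with $\Theta(n)=n\one_{\Fix(n)}$. Each $\Theta(b)$ commutes with the bounded Borel functions, and $\Theta(b)\one_x=\vartheta_x(b)$.
\end{lem}

\begin{proof}
The set $\dom n\setminus\Fix(n)$ is a union of open sets $U$ with $\alpha_n(U)\cap U=\varnothing$. A compact subset of it is covered by finitely many such $U$. It misses $\Fix_\cP(n)$ once each of these is a union of members of $\cP$. The first assertion now follows from the inner regularity of Radon measures.

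By \eqref{E:cov}, $E_\cP(n)=n\one_{\Fix_\cP(n)}$, which tends to $n\one_{\Fix(n)}$. The $E_\cP$ are completely positive contractions, so they converge on all of $B$. The last two properties hold for normalizers by \eqref{E:cov}, and hence in general.
\end{proof}

For an ideal $I$ of $B$, let $\fK_I$ be the closed convex hull of the compact set $\fS_I\cup\{0\}$.

\begin{lem}\label{L:hull}
If a state $\omega$ of $B$ annihilates an ideal $I$, then $\omega\circ\Theta\in\fK_I$.
\end{lem}

\begin{proof}
Let $a=a^*\in B$ and $t>\max\{\psi(a):\psi\in\fK_I\}$, so that $t>0$. By the Hahn--Banach theorem, it suffices to show that $\omega(\Theta(a))\le t$.

Call a Borel set $U$ \emph{small} if $\pi_\omega(\one_Ua\one_U)\le t\,\pi_\omega(\one_U)$. Borel subsets of small sets are small. Every $x$ has a small open neighbourhood. Otherwise, for each open $U\ni x$, there is a unit vector $\xi_U$ in the range of $\pi_\omega(\one_U)$ with $\langle\pi_\omega(a)\xi_U,\xi_U\rangle>t$. As $U$ shrinks, these vector states cluster at a state $\psi$ at $x$ with $\psi(I)=0$ and $\psi(a)\ge t$, contrary to the choice of $t$.

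If $f\in C_c(X)$ and $\|a-fa\|\le t$, then the complement of the support of $f$ is also small. So $X$ has a finite Borel partition into small sets. Every refinement $\cP$ of it satisfies $\pi_\omega(E_\cP(a))\le t$, and we pass to the limit.
\end{proof}

\subsection{Property (OA) and the key inequality}

\begin{defn}
A \emph{finite kernel} on $X$ is a family $m=(m_x)_{x\in X}$ of probability measures of the form
\[
m_x=\sum_{i=1}^Nw_i(x)\,\delta_{\beta_i(x)},
\]
where the $\beta_i$ are partial homeomorphisms, and each $w_i:X\to[0,1]$ is Borel and vanishes off $\dom\beta_i$.

A set of partial homeomorphisms has \emph{Property (OA)} if, for each of its finite subsets $\mathcal A$ and each $\delta>0$, there is a finite kernel $m$ with
\begin{equation}\tag{OA}
\|m_{\alpha(x)}-m_x\|_1\le\delta\qquad(\alpha\in\mathcal A,\ x\in\dom\alpha).
\end{equation}
The inclusion $C_0(X)\subseteq B$ has (OA) if $\{\alpha_n:n\in\N\}$ does, for some set $\N$ of normalizers with dense span.
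\end{defn}

The letters stand for orbit amenability. In the next proof we average over a slowly varying partition of unity. This device is borrowed from coarse geometry, where it shows that property~A implies operator norm localization; see \cite{CTWY08,Sak14,SW17}. What matters here is that the constant $N$ does not depend on the partition $\cP$.

\begin{prop}\label{P:key}
Suppose that $C_0(X)\subseteq B$ has (OA). For every positive $a\in B$ and every $\ep>0$, there is $N\ge1$ such that
\[
a\le\ep1+N\,\Theta(a)\quad\text{in }B^{**}.
\]
\end{prop}

\begin{proof}
Choose $n_1,\dots,n_l\in\bC\N$ with $\|a-\sum_jn_j\|\le\ep/3$, and $\delta>0$ with $\delta\sum_j\|n_j\|\le\ep/3$. Let $m_x=\sum_{i=1}^Nw_i(x)\delta_{\beta_i(x)}$ satisfy (OA) for $\alpha_{n_1},\dots,\alpha_{n_l}$ and $\delta$. We show that this $N$ works.

Fix a finite Borel partition $\cP$. Let $\cQ$ be the finite Borel partition generated by the sets $\beta_i(V\cap\dom\beta_i)$, for $V\in\cP$ and $1\le i\le N$. For $W\in\cQ$, put $f_W(x):=m_x(W)^{1/2}$. These functions are Borel and $\sum_Wf_W^2=1$. So
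\[
\Phi_\cP(b):=\sum_{W\in\cQ}f_W\,b\,f_W
\]
is a unital completely positive map on $B^{**}$.

\emph{Step 1: $\|\Phi_\cP(a)-a\|\le\ep$.} For any normalizer $n$, \eqref{E:cov} gives $\Phi_\cP(n)=nh_n$, where $h_n:=\sum_W(f_W\circ\alpha_n)f_W$. For $x\in\dom n$,
\[
1-h_n(x)=\frac12\sum_W\big(f_W(\alpha_n(x))-f_W(x)\big)^2\le\frac12\|m_{\alpha_n(x)}-m_x\|_1 ,
\]
because $(\sqrt s-\sqrt t)^2\le|s-t|$. In particular $0\le h_n\le1$, and $h_n=1$ on $\Fix(n)$. Since $n=n\one_{\dom n}$, we get $\|\Phi_\cP(n_j)-n_j\|\le\delta\|n_j\|$. Step 1 follows.

\emph{Step 2: $\Phi_\cP(a)\le N\Phi_\cP(E_\cP(a))$.} Fix $W\in\cQ$. As $\beta_i$ is injective, the definition of $\cQ$ shows that $\beta_i^{-1}(W)$ meets at most one member of $\cP$. The function $f_W$ vanishes off $\bigcup_i\beta_i^{-1}(W)$. So at most $N$ of the elements $c_V:=a^{1/2}\one_Vf_W$, $V\in\cP$, are nonzero. Therefore
\[
f_Waf_W=\Big(\sum_Vc_V\Big)^*\Big(\sum_Vc_V\Big)\le N\sum_Vc_V^*c_V=Nf_WE_\cP(a)f_W.
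\]
Now sum over $W$.

\emph{Step 3: passage to the limit.} We have shown that $a\le\ep1+N\Phi_\cP(E_\cP(a))$ for every $\cP$. For a normalizer $n$,
\[
\Phi_\cP(E_\cP(n))-\Theta(n)=n\,h_n\one_{\Fix_\cP(n)\setminus\Fix(n)} .
\]
Here $h_n$ depends on $\cP$, but takes values in $[0,1]$. So the right side tends to $0$ $\sigma$-weakly, by Lemma~\ref{L:theta}. The maps $\Phi_\cP\circ E_\cP$ are contractions, so $\Phi_\cP(E_\cP(a))\to\Theta(a)$ $\sigma$-weakly. The inequality follows.
\end{proof}

\subsection{The ideals of $B$}
We first compute the fibres of an intersection of induced ideals. An empty intersection of ideals means the whole algebra.

\begin{prop}\label{P:fibres}
Suppose that $C_0(X)\subseteq B$ has (OA). Let $\Omega$ be an invariant set of pairs, and $I:=\bigcap_{(y,K)\in\Omega}\Ind(y,K)$. Then
\[
I_x=\bigcap_{\varphi\in\fL_x(\Omega)}\ker\pi^x_\varphi\qquad(x\in X).
\]
\end{prop}

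\begin{proof}
By definition, $I=\bigcap_{\omega\in\fS(\Omega)}\ker\pi_\omega$. So each $\varphi\in\fL_x(\Omega)$ annihilates $I$, and hence $I_x$. This proves ``$\subseteq$''.

Let $b\ge0$ belong to the right side, and choose $a\ge0$ in $B$ with $\vartheta_x(a)=b$. Fix $\ep>0$, and take $N$ from Proposition~\ref{P:key}. Every $\varphi\in\fL_x(\Omega)$ has $\varphi(a)=0$. So, by Lemma~\ref{L:iso}(iii), there is an open set $U\ni x$ such that
\begin{equation}\label{E:small}
\omega(a)\le\ep/N\quad\text{for every }\omega\in\fS(\Omega)\text{ which is a state at a point of }U.
\end{equation}
Choose $f\in C_c(U)$ with $0\le f\le1$ and $f(x)=1$.

Let $(y,K)\in\Omega$, and let $\omega$ be a state at $y$ annihilating $K$, with GNS triple $(\pi,H,\xi)$. Put $H_z:=\pi(\one_z)H$. We have $\xi\in H_y$, and for a normalizer $n$ the vector $\pi(n)\xi$ is zero or lies in $H_{\alpha_n(y)}$. Hence $H=\bigoplus_{z\in[y]}H_z$. The space $H_y=\overline{\pi(B_y)\xi}$ is annihilated by $K$, so $H_z$ is annihilated by $K^z$. Since $\Omega$ is invariant, each unit vector of $H_z$ defines a state at $z$ which lies in $\fS(\Omega)$.

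By Lemma~\ref{L:theta}, $\pi(\Theta(a))$ is the direct sum of the compressions of $\pi(a)$ to the spaces $H_z$. So \eqref{E:small} gives $\pi(f\Theta(a)f)\le\ep/N$, and Proposition~\ref{P:key} gives $\|\pi(faf)\|\le2\ep$. This holds for all $\omega\in\fS(\Omega)$, whence $\|faf+I\|\le2\ep$. As $\vartheta_x(faf)=b$, we get $\|b+I_x\|\le2\ep$. Thus $b\in I_x$.
\end{proof}

The next theorem needs no separability.

\begin{thm}\label{T:ideals}
Suppose that $C_0(X)\subseteq B$ has (OA). Then $I\mapsto(I_x)_{x\in X}$ is an order isomorphism from the ideals of $B$ onto the invariant upper semicontinuous fields. Its inverse is
\[
J\mapsto\{a\in B:\vartheta_x(a^*a)\in J_x\text{ for all }x\}=\bigcap_{x\in X}\Ind(x,J_x).
\]
\end{thm}

\begin{proof}
The map is well defined by Lemma~\ref{L:usc}. Let $I$ be an ideal, and suppose that $\vartheta_x(a^*a)\in I_x$ for all $x$. Then every element of $\fK_I$ vanishes at $a^*a$. If a state $\omega$ annihilates $I$, then $\omega(\Theta(a^*a))=0$ by Lemma~\ref{L:hull}, and so $\omega(a^*a)=0$ by Proposition~\ref{P:key}. Hence $a\in I$. This proves that $I=\{a:\vartheta_x(a^*a)\in I_x\text{ for all }x\}$, so the map is an order embedding.

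Let $J$ be an invariant upper semicontinuous field. By Lemma~\ref{L:usc}, $\fL_x(J)$ is the set of all states of $B_x$ annihilating $J_x$. By Proposition~\ref{P:fibres}, the fibre of $\bigcap_y\Ind(y,J_y)$ at $x$ is therefore $J_x$.
\end{proof}

\subsection{The primitive ideals of $B$}
Put
\[
\Sigma:=\{(x,Q):x\in X,\ Q\in\Prim B_x\},\qquad \hull(J):=\{(x,Q)\in\Sigma:J_x\subseteq Q\}.
\]
The \emph{orbit} of $(x,Q)$ is $\{(y,Q^y):y\in[x]\}$.

We topologize $\Sigma$ by declaring the closed sets to be the sets $\hull(J)$, where $J$ is an upper semicontinuous field, not necessarily invariant. This is a topology. Indeed, the fibres of $0$ and of $B$ give $\Sigma$ and $\varnothing$. Next, $\hull(J)\cup\hull(J')=\hull(J\cap J')$, and the norm modulo $J_x\cap J'_x$ is the maximum of the two quotient norms. Finally, if $J_x=\overline{\sum_iJ^i_x}$, then $\hull(J)=\bigcap_i\hull(J^i)$ and $\fS(J)=\bigcap_i\fS(J^i)$, so Lemma~\ref{L:usc} applies.

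For amenable second countable Hausdorff groupoids, the next proposition is the theorem of Ionescu and Williams \cite{IW09}. The plan of decomposing a representation over the isotropy goes back to Sauvageot \cite{Sau77}.

\begin{prop}\label{P:EH}
If $B$ is separable and $C_0(X)\subseteq B$ has (OA), then $\Ind:\Sigma\to\Prim B$ is surjective.
\end{prop}

\begin{proof}
Extend $\Theta$ to a normal completely positive map on $B^{**}$. It fixes $C_0(X)^{**}$ pointwise. So it is unital, and it is a bimodule map over the bounded Borel functions. Its range commutes with these functions. For normalizers $n,n'$, a point $x\in\dom(n^*n'n)$ lies in $\Fix(n^*n'n)$ exactly when $\alpha_n(x)\in\Fix(n')$. So $\Theta(n^*n'n)=n^*\Theta(n')n$ by \eqref{E:cov}, and by normality
\begin{equation}\label{E:equiv}
\Theta(n^*bn)=n^*\Theta(b)n\qquad(b\in B^{**}).
\end{equation}

\emph{Step 1: if $z\in B^{**}$ is a central projection, then so is $e:=\Theta(z)$, and $\Theta(zb)=e\Theta(b)$ for all $b\in B^{**}$.}
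Let $n$ be a normalizer, and $v:=n\one_{\Fix(n)}=\one_{\Fix(n)}n$. The map $\Theta$ fixes $v$, $v^*v$ and $vv^*$, so $v$ lies in its multiplicative domain. If $U\subseteq\dom n$ is open and $\alpha_n(U)\cap U=\varnothing$, then
\[
\Theta(zn)\one_U=\one_U\Theta(zn)\one_U=\Theta(z\one_Un\one_U)=0 .
\]
Countably many such $U$ cover $\dom n\setminus\Fix(n)$. Hence
\[
\Theta(zn)=\Theta(zn)\one_{\Fix(n)}=\Theta(zv)=ev=e\Theta(n).
\]
By normality, $\Theta(zb)=e\Theta(b)$ for all $b\in B^{**}$. Taking $b=z$ shows that $e$ is a projection. By \eqref{E:equiv}, $n^*en=n^*n\,e$, and $e$ commutes with $n^*n$. Expanding the product gives $(en-ne)^*(en-ne)=0$. So $e$ is central.

\emph{Step 2.} Let $P=\ker\pi_\omega$, with $\omega$ pure. Let $I\not\subseteq P$ be an ideal, and $(u_j)$ a sequential approximate unit of $I$, increasing to a central projection $z\in B^{**}$. By Step 1, $\pi_\omega(\Theta(z))$ is $0$ or $1$. If it were $0$, then $\pi_\omega\circ\Theta$ would vanish on $I$, and then so would $\pi_\omega$, by Proposition~\ref{P:key}. Therefore $\omega(\Theta(u_j))\to1$.

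\emph{Step 3.} The compact convex set $\fK_P$ is metrizable, and it contains $\omega\circ\Theta$ by Lemma~\ref{L:hull}. By Choquet's theorem, $\omega\circ\Theta=\int\psi\,d\nu(\psi)$ on $B$, for a probability measure $\nu$ on the extreme points of $\fK_P$. By Milman's theorem, the nonzero extreme points lie in $\fS_P$. They are pure states, because the states at a given point which annihilate $P$ form a face of the state space. By Step 2, for each ideal $I\not\subseteq P$ we have $\psi(I)\ne0$ for $\nu$-almost every $\psi$.

As $\Prim B$ is second countable, there are ideals $I^1,I^2,\dots\not\subseteq P$ such that the sets $\{P':I^j\not\subseteq P'\}$ form a neighbourhood base at $P$. Choose a pure state $\psi\in\fS_P$ annihilating none of the $I^j$. Then $\ker\pi_\psi$ contains $P$ and lies in every neighbourhood of $P$, so it equals $P$. If $\psi$ is a state at $x$, then $P=\Ind(x,\ker\pi_\psi^x)$.
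\end{proof}

Part (i) below has the form proposed for abelian isotropy in \cite{vWW22}, and established for \'etale groupoids with abelian isotropy in \cite{CN2}.

\begin{thm}\label{T:prim}
Suppose that $B$ is separable and that $C_0(X)\subseteq B$ has (OA).
\begin{enumeratei}
\item The map $\Ind:\Sigma\to\Prim B$ is continuous, open and surjective. Two points have the same image if and only if their orbits have the same closure.
\item Let $\Omega\subseteq\Sigma$ be invariant and $(x,Q)\in\Sigma$. Then $\Ind(x,Q)\in\overline{\Ind\Omega}$ if and only if $\bigcap_{\varphi\in\fL_x(\Omega)}\ker\pi^x_\varphi\subseteq Q$.
\end{enumeratei}
\end{thm}

\begin{proof}
(i) Surjectivity is Proposition~\ref{P:EH}. By \eqref{E:galois}, the preimage of $\{P:I\subseteq P\}$ is $\hull((I_x))$. So $\Ind$ is continuous and constant on orbits. By Theorem~\ref{T:ideals}, every invariant closed subset of $\Sigma$ is the preimage of a closed set.

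We claim that the saturation of an open set $O=\Sigma\setminus\hull(J)$ is open. For a normalizer $n$, put $J^n_y:=(J_x)^y$ if $y=\alpha_n(x)$, and $J^n_y:=0$ if $y\notin\dom n^*$. By \eqref{E:transport}, the function $y\mapsto\|\vartheta_y(a)+J^n_y\|$ is upper semicontinuous on the open set $\dom n^*$. It is everywhere dominated by the upper semicontinuous function $\|\vartheta_y(a)\|$, with equality off $\dom n^*$. So $J^n$ is upper semicontinuous. The saturation of $O$ is $\bigcup_n(\Sigma\setminus\hull(J^n))$, which proves the claim.

The saturation of $O$ is thus $\Ind^{-1}(O')$ for an open set $O'$, and $\Ind(O)=O'$ by surjectivity. So $\Ind$ is open. The claim also shows that orbit closures are invariant. Hence the orbit closure of $\zeta\in\Sigma$ is the smallest invariant closed set containing $\zeta$, namely $\Ind^{-1}(\overline{\{\Ind\zeta\}})$. As $\Prim B$ is $T_0$, (i) follows.

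(ii) Combine \eqref{E:galois} with Proposition~\ref{P:fibres}.
\end{proof}

\subsection{Amenable \'etale groupoids}
Let $B=\ca(\G)$ and $x\in\G^0$. For each $\gamma\in\G^x_x$, choose an open bisection $V_\gamma\ni\gamma$ and $n_\gamma\in C_c(V_\gamma)$ with $n_\gamma(\gamma)=1$. Then $\gamma\mapsto n_\gamma\one_x$ is a unitary representation whose range spans a dense subspace of $B_x$. Every representation of $\G^x_x$ factors through it, as one sees by compressing the induced representation to the range of $\one_x$. So $B_x=\ca(\G^x_x)$, and $\vartheta_x$ is the restriction of functions, as in \cite{CN1}.

\begin{cor}\label{C:gpd}
If $\G$ is an amenable \'etale groupoid, then $C_0(\G^0)\subseteq\ca(\G)$ has (OA). So Theorem~\ref{T:ideals} applies to $\ca(\G)$, and Theorem~\ref{T:prim} applies if $\G$ is second countable.
\end{cor}

\begin{proof}
Given finitely many normalizers from the spaces $C_c(V)$, let $C$ be a compact set off which they vanish. Take $f$ as in Subsection~\ref{SS:gpd}, with $\ep\le1/2$. For $x\in s(C)\cup r(C)$, let $m_x$ be the normalization of $\sum_{\eta\in\G_x}f(\eta)\delta_{r(\eta)}$. Put $m_x:=\delta_x$ elsewhere. The function $f$ is Borel and vanishes off finitely many open bisections, so $m$ is a finite kernel. It satisfies (OA) with $\delta=4\ep$.
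\end{proof}

To compare with \cite{CN3}, let $\G$ be second countable and Hausdorff. Let $\Sub(\G)^{\rm prim}$ be the set of pairs $(S,K)$, with $S$ a subgroup of an isotropy group and $K\in\Prim\ca(S)$. It carries Fell's topology, which is second countable, and it contains $\Sigma$ as a subset. We use two facts, from \cite[Lemmas~1.3 and~1.8]{CN3}.
\begin{enumerate}[\upshape (a)]
\item Subgroups $S_j\subseteq\G^{x_j}_{x_j}$ converge to $S\subseteq\G^x_x$ if and only if $x_j\to x$, and $V_\gamma\cap S_j$ is eventually a singleton $\{\gamma_j\}$ for $\gamma\in S$ and eventually empty for $\gamma\in\G^x_x\setminus S$.
\item Let $S_j\to S$ and $Q_j\in\Prim\ca(S_j)$, and let $\psi$ be a state of $\ca(S)$. There are states $\varphi_j$ annihilating $Q_j$ with $\varphi_j(\gamma_j)\to\psi(\gamma)$ for all $\gamma\in S$ if and only if $(S_j,Q_j)\to(S,K)$ for every primitive $K\supseteq\ker\pi_\psi$.
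\end{enumerate}
The following is \cite[Theorem~A]{CN3} with the hypothesis of local polynomial growth removed.

\begin{cor}\label{C:CN}
Let $\G$ be an amenable second countable Hausdorff \'etale groupoid, $\Omega\subseteq\Sigma$ invariant, and $(x,Q)\in\Sigma$. Then $\Ind(x,Q)\in\overline{\Ind\Omega}$ if and only if $\bigcap\Ind_S^{\G^x_x}K\subseteq Q$, where $(S,K)$ runs over the points of the closure of $\Omega$ in $\Sub(\G)^{\rm prim}$ with $S\subseteq\G^x_x$.
\end{cor}

\begin{proof}
We show that this intersection equals the one in Theorem~\ref{T:prim}(ii). Let $\varphi\in\fL_x(\Omega)$ be the limit of states $\varphi_j$ at $x_j$ annihilating $Q_j$, where $(x_j,Q_j)\in\Omega$. By (a) and a diagonal argument, we may assume that $\G^{x_j}_{x_j}$ converges to a subgroup $S$ of $\G^x_x$. Evaluating at the $n_\gamma$, we see that $\varphi$ vanishes off $S$, and that $\psi:=\varphi|_{\ca(S)}$ satisfies $\varphi_j(\gamma_j)\to\psi(\gamma)$. So $\pi^x_\varphi$ is induced from $\pi_\psi$. Its kernel is the intersection of the ideals $\Ind_S^{\G^x_x}K$ over all primitive $K\supseteq\ker\pi_\psi$. By (b), all these pairs $(S,K)$ lie in the closure of $\Omega$.

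Conversely, let $(S,K)$ lie in that closure, with $S\subseteq\G^x_x$. Choose a state $\psi$ with $\ker\pi_\psi=K$. A sequence in $\Omega$ converging to $(S,K)$ also converges to $(S,K')$ for all primitive $K'\supseteq K$. By (a) and (b), the extension $\varphi$ of $\psi$ by zero lies in $\fL_x(\Omega)$, and $\ker\pi^x_\varphi=\Ind_S^{\G^x_x}K$.
\end{proof}

\section{The Ideal Lattice of a Self-Similar $k$-Graph C*-Algebra}\label{S:ideals}

Let $(G,\Lambda)$ be a self-similar $k$-graph. We say that it has \emph{Property (OA)} if the set of maps \eqref{E:maps} does. In this section we give sufficient conditions for this property, compute the isotropy algebras, and classify the ideals.

\begin{prop}\label{P:OA}
Each of the following conditions implies that $(G,\Lambda)$ has (OA).
\begin{enumeratei}
\item For every vertex $v$, the image of the stabilizer $G_v$ in the homeomorphism group of $Z(v)$ is amenable. This holds in particular if $G$ is amenable.
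\item The set $\Lambda^0$ is finite and the action is \emph{contracting}: there is a finite set $F_0\subseteq G$ such that every $g\in G$ admits $p\in\bN^k$ with $g|_\lambda\in F_0$ whenever $d(\lambda)\ge p$.
\end{enumeratei}
\end{prop}

\begin{proof}
We first show that, for all finite $F\subseteq G$, finite $V\subseteq\Lambda^0$ and $\delta>0$, there is a finite kernel $m'$ with
\begin{equation}\label{E:Greiter}
\|m'_{g\cdot x}-m'_x\|_1\le\delta\qquad(g\in F,\ x\in V\Lambda^\infty).
\end{equation}

Assume (i). Choose a representative of each $G$-orbit of vertices. For a vertex $v$, let $\bar v$ be its representative, and choose $g_v\in G$ with $g_v\cdot v=\bar v$. For $g\in F$ and $v\in V$, the element $h=g_{g\cdot v}\,g\,g_v^{-1}$ lies in $G_{\bar v}$. In the image of $G_{\bar v}$, choose a finite nonempty set $R_{\bar v}$ with $|R_{\bar v}h\,\triangle\,R_{\bar v}|\le\delta|R_{\bar v}|$ for these finitely many $h$. Put
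\[
m'_x:=\frac1{|R_{\bar v}|}\sum_{\rho\in R_{\bar v}}\delta_{\rho(g_v\cdot x)}\qquad(x\in Z(v),\ v\in V\cup F\cdot V),
\]
and $m'_x:=\delta_x$ elsewhere. Then \eqref{E:Greiter} holds.

Assume (ii). We combine the polynomial growth of orbits (cf.~\cite{Nek05}) with averaging over balls (cf.~\cite{Tu01}). Let $S\supseteq F\cup F_0\cup\{1\}$ be finite and symmetric, and put $b(j):=\max_x|S^j\cdot x|$. Choose $p$ with $g|_\lambda\in S$ for all $g\in S^2$ and $\lambda\in\Lambda^p$. Then $g|_\lambda\in S^j$ for all $g\in S^{2j}$ and $\lambda\in\Lambda^p$. So $b(2j)\le|\Lambda^p|\,b(j)$, and $b$ grows polynomially.

Let $m^j_x$ be the uniform probability measure on $S^j\cdot x$. This is a finite kernel. For $g\in S$, both $m^j_x$ and $m^j_{g\cdot x}$ dominate $|S^{j+1}\cdot x|^{-1}\one_{S^{j-1}\cdot x}$. Hence
\[
\|m^j_{g\cdot x}-m^j_x\|_1\le2\Big(1-\frac{|S^{j-1}\cdot x|}{|S^{j+1}\cdot x|}\Big)\le2\log\frac{|S^{j+1}\cdot x|}{|S^{j-1}\cdot x|}.
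\]
For $m':=R^{-1}\sum_{j=1}^Rm^j$, the left side of \eqref{E:Greiter} is thus at most $4R^{-1}\log b(R+1)$. This is less than $\delta$ for large $R$.

Now consider finitely many maps $\nu x\mapsto\mu(g\cdot x)$. Let $V$ be a finite set of vertices containing the ranges and sources of all the $\mu$ and $\nu$ involved. Choose a finite box $D\subseteq\bN^k$ such that $|(D+p)\triangle D|\le\delta|D|$ for each of their degrees $p$. By row-finiteness and \eqref{E:Greiter}, there is a finite kernel $m'$ with $\|m'_{g|_\lambda\cdot y}-m'_y\|_1\le\delta$ for all the $g$ involved, all $\lambda\in V\Lambda$ with $d(\lambda)\in D$, and all $y\in Z(s(\lambda))$. Put
\[
m_x:=\frac1{|D|}\sum_{l\in D}m'_{\sigma^l(x)}\qquad(x\in V\Lambda^\infty),
\]
and $m_x:=\delta_x$ elsewhere. This is a finite kernel, since $\sigma^l$ is a partial homeomorphism on each of the finitely many sets $Z(\lambda)$, $\lambda\in V\Lambda^l$. For $x\in Z(s(\nu))$, each of the differences
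\[
m_{\nu x}-m_x,\qquad m_x-m_{g\cdot x},\qquad m_{g\cdot x}-m_{\mu(g\cdot x)}
\]
has norm at most $\delta$. So (OA) holds with $3\delta$.
\end{proof}

Let $\T:=\bN^k\times G\times\bN^k$. A triple $t=(p,g,q)$ is \emph{admissible} for $(y,x)\in\Lambda^\infty\times\Lambda^\infty$ if $\sigma^p(y)=g\cdot\sigma^q(x)$. Its \emph{expansions}
\[
(p+l,\ g|_{x(q,q+l)},\ q+l)\qquad(l\in\bN^k)
\]
are then admissible too. Identify two admissible triples if they have a common expansion, and write $[y,t,x]$ for the class of $t$. The identity $(hg)|_\lambda=h|_{g\cdot\lambda}\,g|_\lambda$ shows that
\[
[z,(l,h,p),y]\,[y,(p,g,q),x]:=[z,(l,hg,q),x]
\]
is compatible with expansion. So the classes form a groupoid $\G_{G,\Lambda}$ with unit space $\Lambda^\infty$. This is the usual path groupoid, and we need only its algebraic structure.

Let $\Gamma_x$ be its isotropy group at $x$. The formula $d([x,(p,g,q),x]):=p-q$ defines a homomorphism $d:\Gamma_x\to\bZ^k$. Its kernel is the direct limit of the stabilizers of the paths $\sigma^q(x)$ in $G$, along the maps $g\mapsto g|_{x(q,q+l)}$.

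For $t\in\T$, define $t(x)\in\ca(\Gamma_x)$ to be $[x,t,x]$ if $t$ is admissible for $(x,x)$, and $0$ otherwise. By linearity, this defines $c(x)$ for every $c$ in the vector space $\bC\T$ with basis $\T$.

\begin{lem}\label{L:ssiso}
Let $B=\O_{G,\Lambda}$ and $X=\Lambda^\infty$. There are isomorphisms $B_x\cong\ca(\Gamma_x)$ under which
\begin{equation}\label{E:sstheta}
\vartheta_x(s_\mu u_gs_\nu^*)=\one_{Z(\mu)\cap Z(\nu)}(x)\;(d(\mu),g,d(\nu))(x),
\end{equation}
and $K^y=\gamma K\gamma^{-1}$ for every arrow $\gamma$ from $x$ to $y$ and every ideal $K$ of $\ca(\Gamma_x)$.
\end{lem}

\begin{proof}
For $\gamma=[y,(p,g,q),x]$, put $v_\gamma:=s_{y(0,p)}u_gs_{x(0,q)}^*\one_x$. We have $\one_x=s_{x(0,q+l)}s_{x(0,q+l)}^*\one_x$. With the relation $u_gs_\lambda=s_{g\cdot\lambda}u_{g|_\lambda}$ for $\lambda=x(q,q+l)$, this shows that $v_\gamma$ is unchanged by expansion. The relations and \eqref{E:cov} then give $v_\gamma v_\eta=v_{\gamma\eta}$, $v_\gamma^*=v_{\gamma^{-1}}$ and $v_x=\one_x$.

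The element $\vartheta_x(s_\mu u_gs_\nu^*)$ is zero unless the map \eqref{E:maps} fixes $x$. In that case it equals $v_\gamma$ for $\gamma=[x,(d(\mu),g,d(\nu)),x]$. So $\gamma\mapsto v_\gamma$ induces a surjection $\ca(\Gamma_x)\to B_x$ with the stated properties. It remains to prove that it is injective.

Let $\pi$ be a faithful representation of $\ca(\Gamma_x)$ on $H$. Form the induced Hilbert space. It is spanned by vectors $\gamma\otimes\xi$, with $\gamma$ an arrow starting at $x$ and $\xi\in H$, subject to $\gamma\eta\otimes\xi=\gamma\otimes\pi(\eta)\xi$ for $\eta\in\Gamma_x$. It is thus an orthogonal sum of copies of $H$, indexed by the endpoint $y$ of $\gamma$. Put
\[
U_g(\gamma\otimes\xi):=[g\cdot y,(0,g,0),y]\gamma\otimes\xi,\qquad
S_\mu(\gamma\otimes\xi):=[\mu y,(d(\mu),1,0),y]\gamma\otimes\xi,
\]
where the second vector is $0$ unless $y\in Z(s(\mu))$. Then $U$ is a unitary representation and $S$ is a Cuntz--Krieger family. Both $U_gS_\mu$ and $S_{g\cdot\mu}U_{g|_\mu}$ multiply $\gamma$ by $[g\cdot(\mu y),(d(\mu),g|_\mu,0),y]$. So we obtain a representation of $\O_{G,\Lambda}$. In it, $\one_x$ projects onto $x\otimes H$, and $v_\eta$ acts there as $\pi(\eta)$ for $\eta\in\Gamma_x$. This proves injectivity.
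\end{proof}

\begin{rem}\label{R:local}
Fix $x\in\Lambda^\infty$. By \eqref{E:sstheta}, for each finite combination $a$ of elements $s_\mu u_gs_\nu^*$ there is $c\in\bC\T$ with $\vartheta_y(a)=c(y)$ for all $y$ near $x$. Every $c\in\bC\T$ arises in this way: for $c=(p,g,q)$, take $a=s_{x(0,p)}u_gs_{x(0,q)}^*$. In particular, states $\varphi_j$ at $x_j$ converge to a state $\varphi$ at $x$ if and only if
\begin{equation}\label{E:conv}
x_j\to x\quad\text{and}\quad\varphi_j(t(x_j))\to\varphi(t(x))\ \text{ for all }t\in\T.
\end{equation}
\end{rem}

We can now prove the first main result.

\begin{thm}\label{T:main1}
Let $(G,\Lambda)$ be a self-similar $k$-graph with (OA), for instance with $G$ amenable. Then $I\mapsto(I_x)_{x\in\Lambda^\infty}$ is an order isomorphism from the set of all ideals of $\O_{G,\Lambda}$ onto the set of families of ideals $J_x\subseteq\ca(\Gamma_x)$ such that
\begin{enumerate}
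\item[\upshape(I1)] $\gamma J_x\gamma^{-1}=J_y$ for every arrow $\gamma\in\G_{G,\Lambda}$ from $x$ to $y$;
\item[\upshape(I2)] $x\mapsto\|c(x)+J_x\|$ is upper semicontinuous on $\Lambda^\infty$ for every $c\in\bC\T$.
\end{enumerate}
The ideal corresponding to $(J_x)$ is $\{a:\vartheta_x(a^*a)\in J_x\text{ for all }x\}$.
\end{thm}

\begin{proof}
By Lemma~\ref{L:ssiso}, (I1) says that the field is invariant. By Remark~\ref{R:local}, (I2) says that it is upper semicontinuous. Apply Theorem~\ref{T:ideals}.
\end{proof}

The ideals in \cite[Theorem~4.5]{LY2} are those generated by vertex projections. The next corollary locates them in this classification.

\begin{cor}
Suppose that $(G,\Lambda)$ has (OA), and let $I$ be an ideal of $\O_{G,\Lambda}$.
\begin{enumeratei}
\item $I$ is generated by vertex projections if and only if every $I_x$ is $0$ or $\ca(\Gamma_x)$.
\item $I$ is gauge-invariant if and only if every $I_x$ is invariant under the automorphisms $\gamma\mapsto z^{d(\gamma)}\gamma$, $z\in\bT^k$.
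\end{enumeratei}
\end{cor}

\begin{proof}
(i) An ideal generated by vertex projections is densely spanned by normalizers $n$, and each $\vartheta_x(n)$ is zero or invertible. This gives one implication. Conversely, suppose that every $I_x$ is $0$ or $\ca(\Gamma_x)$. The set $U:=\{x:I_x=\ca(\Gamma_x)\}$ is invariant by (I1), and open by (I2) for $c=(0,1,0)$. Each $x\in U$ lies in some $Z(\mu)\subseteq U$. Then $Z(s(\mu))\subseteq U$, so $s_{s(\mu)}\in I$ by Theorem~\ref{T:main1}. Hence the ideal generated by the vertex projections in $I$ has the same fibres as $I$, and so equals $I$.

(ii) The gauge automorphism at $z$ fixes $\one_x$ and induces the stated automorphism of $\ca(\Gamma_x)$. Now use the injectivity in Theorem~\ref{T:main1}.
\end{proof}

\section{The Primitive Ideal Space of a Self-Similar $k$-Graph C*-Algebra}\label{S:prim}

In this section we describe $\Prim\O_{G,\Lambda}$ as a topological space. Let
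\[
\Sigma_{G,\Lambda}:=\{(x,Q):x\in\Lambda^\infty,\ Q\in\Prim\ca(\Gamma_x)\}.
\]
Its closed sets are the sets $\{(x,Q):J_x\subseteq Q\}$, where $(J_x)$ satisfies (I2). The groupoid $\G_{G,\Lambda}$ acts on it by conjugation.

Let $\Omega\subseteq\Sigma_{G,\Lambda}$. A state $\varphi$ of $\ca(\Gamma_x)$ is a \emph{limit state} of $\Omega$ if \eqref{E:conv} holds for some sequence $(x_j,Q_j)\in\Omega$ and some states $\varphi_j$ of $\ca(\Gamma_{x_j})$ annihilating $Q_j$. The second main result is the following.

\begin{thm}\label{T:main2}
Let $(G,\Lambda)$ be a self-similar $k$-graph with (OA), for instance with $G$ amenable.
\begin{enumeratei}
\item The map $\Ind:\Sigma_{G,\Lambda}\to\Prim\O_{G,\Lambda}$ is continuous, open and surjective. It identifies two points exactly when their orbit closures agree. Thus $\Prim\O_{G,\Lambda}$ is homeomorphic to the quasi-orbit space of $\Sigma_{G,\Lambda}$.
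\item Let $\Omega\subseteq\Sigma_{G,\Lambda}$ be invariant, and let $\pi$ be an irreducible representation of $\Gamma_x$. Then $\Ind(x,\ker\pi)$ lies in the closure of $\Ind\Omega$ if and only if $\pi$ is weakly contained in the direct sum of the GNS representations of the limit states of $\Omega$ on $\ca(\Gamma_x)$.
\end{enumeratei}
\end{thm}

\begin{proof}
The algebra $\O_{G,\Lambda}$ is separable. So, by Remark~\ref{R:local}, the limit states of $\Omega$ on $\ca(\Gamma_x)$ are the elements of $\fL_x(\Omega)$. The result follows from Lemma~\ref{L:ssiso} and Theorem~\ref{T:prim}.
\end{proof}

\begin{rem}
For a character $f$ of $\bZ^k$, consider the representation $\pi_{f,x}$ of \cite[Proposition~5.3]{LY2}. Its cyclic vector $\delta_x$ defines the state at $x$ given by the character $f\circ d$ of $\Gamma_x$. So the primitive ideals listed in \cite[Theorem~5.5]{LY2} are ideals of the form $\Ind(x,\ker(f\circ d))$. For pseudo free actions with amenable vertex stabilizers, \cite{CN4} shows that ideals of this form exhaust $\Prim\O_{G,\Lambda}$ exactly when the grading is essentially injective. Theorem~\ref{T:main2} accounts for all the remaining primitive ideals, and for the topology on the whole space.
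\end{rem}

\section{Examples}\label{S:ex}

We first carry out the classification for a class of actions in which the group contributes ideals. We then show what can go wrong without (OA).

\subsection{Single Vertex}
Let $\Lambda$ have one vertex, and let $(H,\Lambda)$ be pseudo free, with $H$ amenable. Assume condition (Cyc) of \cite{LY2}. Here it reads: if $\mu(h\cdot x)=\nu x$ for all $x\in\Lambda^\infty$, then $h=1$. Put $\Per_\Lambda:=\{p-q:\sigma^p=\sigma^q\}$. This is a subgroup of $\bZ^k$. The shifts are surjective, so $\sigma^p=\sigma^q$ whenever $p-q\in\Per_\Lambda$.

Let $L$ be any countable group, and $\theta:\bZ^k\to\Aut(L)$ an action. Then $G:=L\times H$ acts self-similarly on $\Lambda$ by
\[
(a,h)\cdot\mu:=h\cdot\mu,\qquad(a,h)|_\mu:=(\theta_{d(\mu)}(a),h|_\mu).
\]
The group $\bZ^k$ acts by conjugation on the normal subgroup $\Delta:=L\rtimes_\theta\Per_\Lambda$ of $L\rtimes_\theta\bZ^k$. The case $L=\{1\}$, $k<\infty$ of the next theorem is the single vertex case of \cite[Theorem~6.1]{LY2}.

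\begin{thm}\label{T:single}
The ideal lattice of $\O_{G,\Lambda}$ is isomorphic to the lattice of $\bZ^k$-invariant ideals of $\ca(\Delta)$. Consequently, $\Prim\O_{G,\Lambda}$ is homeomorphic to the quasi-orbit space of the action of $\bZ^k$ on $\Prim\ca(\Delta)$.
\end{thm}

\begin{proof}
Property (OA) holds by Proposition~\ref{P:OA}(i). For $t=(p,(a,h),q)\in\T$, let $A_t$ be the closed set $\{x:\sigma^p(x)=h\cdot\sigma^q(x)\}$. Call $t$ \emph{global} if $h=1$ and $p-q\in\Per_\Lambda$. In that case $A_t=\Lambda^\infty$.

We claim that $A_t$ is nowhere dense for all other $t$. Suppose that $Z(\lambda)\subseteq A_t$, with $d(\lambda)\ge p+q$. Put $\lambda':=\lambda(q,d(\lambda))$ and $\lambda'':=\lambda(p,d(\lambda))$. Then $\lambda''y=(h\cdot\lambda')(h|_{\lambda'}\cdot y)$ for all $y$. By (Cyc), $h|_{\lambda'}=1$. Applying $\sigma^{d(\lambda')+d(\lambda'')}$ gives $\sigma^{d(\lambda')}=\sigma^{d(\lambda'')}$, so $p-q\in\Per_\Lambda$. Hence $\lambda''y=\lambda'y$, and so $h\cdot\lambda'=\lambda'$. Pseudo freeness gives $h=1$, which proves the claim.

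Let $\Delta_x\subseteq\Gamma_x$ consist of the classes of global triples. By the claim, these are the elements whose map \eqref{E:maps} is the identity near $x$. So $\Delta_x$ is a subgroup, and $\gamma\Delta_x\gamma^{-1}=\Delta_y$ for every arrow $\gamma$ from $x$ to $y$. Write $z^p$ for the element of $L\rtimes\bZ^k$ given by $p\in\bZ^k$. The formula
\[
\kappa([y,(p,(a,h),q),x]):=z^{-p}az^q
\]
defines a homomorphism $\kappa:\G_{G,\Lambda}\to L\rtimes\bZ^k$, which maps each $\Delta_x$ isomorphically onto $\Delta$. We identify $\Delta_x$ with $\Delta$ in this way. Conjugation by $\gamma$ then becomes conjugation by $\kappa(\gamma)$. The group $\Gamma_x/\Delta$ is a quotient of the isotropy group of $(H,\Lambda)$ at $x$, so it is amenable. Let $E_x:\ca(\Gamma_x)\to\ca(\Delta)$ be the canonical expectation.

Let $(J_x)$ satisfy (I1) and (I2), and put $K_x:=J_x\cap\ca(\Delta)$. Fix $x,y\in\Lambda^\infty$. Choose paths $\lambda_j$ such that $Z(\lambda_j)$ eventually lies in each neighbourhood of $y$, and eventually misses $A_t$ for each non-global $t$. Put $x_j:=\lambda_j\sigma^{d(\lambda_j)}(x)$. The arrows $[x_j,(d(\lambda_j),1,d(\lambda_j)),x]$ lie in the kernel of $\kappa$. Let $\varphi$ be a state of $\ca(\Gamma_x)$ annihilating $J_x$, and transport it along these arrows. By \eqref{E:conv}, the resulting states converge to $\varphi|_{\ca(\Delta)}\circ E_y$. By Lemma~\ref{L:usc}, this state annihilates $J_y$. As $\varphi$ was arbitrary,
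\[
K_y\subseteq E_y(J_y)\subseteq K_x .
\]
So $K:=K_x$ does not depend on $x$, and $E_x(J_x)=K$. By (I1), $K$ is $\bZ^k$-invariant.

Let $\langle K\rangle_x=\overline{\operatorname{span}}\,K\Gamma_x$ be the ideal of $\ca(\Gamma_x)$ generated by $K$. The quotient $\ca(\Gamma_x)/\langle K\rangle_x$ is topologically graded by $\Gamma_x/\Delta$, with expectation induced by $E_x$. The expectation of a topological grading by an amenable group is faithful \cite{Exe97}. Since $E_x(J_x)=K$, we get $J_x=\langle K\rangle_x$.

Conversely, let $K$ be a $\bZ^k$-invariant ideal of $\ca(\Delta)$, and put $J_x:=\langle K\rangle_x$. Then (I1) holds, and $J_x\cap\ca(\Delta)=E_x(J_x)=K$. A state annihilates $J_x$ exactly when it annihilates $K$. This condition is preserved under the convergence \eqref{E:conv}, because each element of $\Delta$ has the form $t(x)$ for a global $t$ independent of $x$. So (I2) holds by Lemma~\ref{L:usc}. Theorem~\ref{T:main1} now gives the first assertion.

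The two spaces in the second assertion therefore have isomorphic lattices of open sets. Both are sober, since closed subsets of the primitive spectrum of a separable C*-algebra are second countable Baire spaces. So they are homeomorphic.
\end{proof}

\begin{eg}[Product of odometers]
Let $(H,\Lambda)$ be the product of odometers with $n_1,\dots,n_k$ edges. Then $H=\bZ$ and $\Per_\Lambda=\{p\in\bZ^k:\prod_in_i^{p_i}=1\}$; see \cite[Example~6.3]{LY2}. Taking $L=\{1\}$ recovers the torus found there. If the $n_i$ are multiplicatively independent, then $\Prim\O_{G,\Lambda}$ is the quasi-orbit space of $\theta$ on $\Prim\ca(L)$, for arbitrary $L$ and $\theta$. In particular, the primitive spectrum of every countable group occurs.

For $L\ne\{1\}$, (Cyc) fails for $(G,\Lambda)$, and the degree map is injective on no isotropy group. If $L$ is finitely generated of exponential growth, then no isotropy group has local polynomial growth. If $L$ is non-amenable, so is every isotropy group.
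\end{eg}

\subsection{Failure without (OA)}
Let $G$ be a non-amenable countable group with a decreasing sequence of finite index normal subgroups $G_j$ such that $\bigcap_jG_j=\{1\}$. A free group of rank two is an example. Let $\lambda_G$ be the regular representation. In both examples below, $k=1$ and $G$ fixes all vertices.

\begin{eg}[Fibres need not determine ideals]
This is a graph version of \cite[Example~2.11]{CN1}. Let $\Lambda^0=\bN$. For $t\in G/G_j$, let $e_{j,t}$ be an edge with range $j$ and source $j+1$. Put $g\cdot e_{j,t}:=e_{j,gt}$ and $g|_{e_{j,t}}:=g$. Every $\Gamma_x$ is trivial and every orbit is dense. So exactly two families satisfy (I1) and (I2).

By Kesten's criterion, there is a finite set $F\subseteq G$ such that $c:=|F|^{-1}\sum_{g\in F}g$ has $\|\lambda_G(c)\|<1$. Put $a:=|F|^{-1}\sum_{g\in F}u_gs_0$. As $G$ acts freely on $\Lambda^\infty$, the image of $a$ on $\ell^2(\Lambda^\infty)$ has norm less than $1$.

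Now give each $Z(j)$ the product of the uniform probability measures. On $L^2(\Lambda^\infty)$, let $G$ act by translation. For $e=e_{j,t}$, put $(S_e\xi)(ey):=[G:G_j]^{1/2}\xi(y)$, with $S_e\xi=0$ off $Z(e)$. This is a self-similar family in which $a$ fixes $\one_{Z(0)}$, so $\|a\|=1$. Hence $\O_{G,\Lambda}$ is not simple, and $I\mapsto(I_x)$ is not injective.

This action is pseudo free, satisfies (FV) and (Cyc), and has a single maximal tail, which is aperiodic. So an amenability hypothesis must also be understood in \cite[Theorem~5.5]{LY2}. Its proof uses one when the full and reduced groupoid algebras are identified.
\end{eg}

\begin{eg}[Fields need not come from ideals]
This example is modelled on the groupoids of \cite{HLS02}. Let $\Lambda^0=\bN\cup\{w\}$. The edges are $a_j$, with range $j$ and source $j+1$; $b_{j,t}$ for $t\in G/G_j$, with range $j$ and source $w$; and a loop $e$ at $w$. Let $G$ fix $a_j$ and $e$, and put $g\cdot b_{j,t}:=b_{j,gt}$. Put $g|_{a_j}:=g$, and let the restrictions to all other edges be trivial.

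There are two orbits. That of $x=a_0a_1\cdots$ is discrete and has isotropy $G$. That of $y=ee\cdots$ consists of isolated points. Let $J$ be $\ker\lambda_G$ on $[x]$ and $0$ on $[y]$. Each $g\ne1$ moves every $b_{j,t}$ for large $j$. So, as points of $[y]$ approach a point of $[x]$, any states at them converge to the canonical trace. Thus $J$ satisfies (I1) and (I2).

Suppose that an ideal $I$ has fibres $J$. Then $I$ acts as zero on $\ell^2([y])$. The normalized indicator functions of the sets $\{a_0\cdots a_{j-1}b_{j,t}\,y:t\in G/G_j\}$ are $G$-invariant vectors there. Their states converge to the trivial character of $\Gamma_x=G$. So this character annihilates $I_x=\ker\lambda_G$, which contradicts the non-amenability of $G$. Hence $I\mapsto(I_x)$ is not surjective.
\end{eg}

\end{document}
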